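\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bf A short proof that critical norms diverge at a Navier-Stokes blow up}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}
\noindent
{\bf Abstract } We give a short proof of Seregin's theorem that the $H^{\frac12}$-norm of the velocity, and even its $L_3$-norm, tends to infinity at a blow up time. Beyond standard linear estimates, we quote only Leray's theory and the basic $\varepsilon$-regularity lemma. No limiting weak solution is constructed. The backward uniqueness we need is proved from one elementary weighted inequality.

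\vspace{0.5cm}
\noindent {\bf Mathematics subject classification}: 35Q30, 35B44, 76D05.

\section{Motivation}

Let $v$ be an energy (Leray-Hopf) solution, with pressure $q$, of the problem
\begin{equation}\label{ns}
\partial_tv+v\cdot\nabla v-\Delta v=-\nabla q,\qquad \dv v=0\qquad\text{in }\R^3\times]0,\infty[,
\end{equation}
\begin{equation}\label{data}
v|_{t=0}=a\in C_0^\infty(\R^3),\qquad \dv a=0.
\end{equation}
A point $z_0=(x_0,t_0)$ is singular if $v$ is essentially bounded in none of the cylinders $Q(z_0,r)=B(x_0,r)\times]t_0-r^2,t_0[$. The blow up time $T$ is the first time at which there is a singular point. We write $\|\cdot\|_m$ for the norm of $L_m(\R^3)$, and
$$\|f\|^2_{H^{\frac12}}=\int_{\R^3}\int_{\R^3}\frac{|f(x)-f(y)|^2}{|x-y|^4}\,dx\,dy.$$

Leray \cite{Le} showed that $\|v(\cdot,t)\|_m\to\infty$ as $t\to T-0$ for every $m>3$. For the scale-invariant exponent $m=3$, Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved that the upper limit is infinite. Seregin then obtained the full limit, for the $H^{\frac12}$-norm in \cite{S1} and for the $L_3$-norm in \cite{S2}. Our purpose is to give a simpler proof of these two results.

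\begin{theorem}\label{main}
If an energy solution of (\ref{ns}), (\ref{data}) has a finite blow up time $T$, then
$$\lim_{t\to T-0}\|v(\cdot,t)\|_3=\infty\qquad\text{and}\qquad
\lim_{t\to T-0}\|v(\cdot,t)\|_{H^{\frac12}}=\infty.$$
\end{theorem}

The second limit follows from the first by the Sobolev inequality $\|f\|_3\le c\|f\|_{H^{\frac12}}$. We take two classical facts for granted.

\medskip\noindent
{\bf (A) Leray's theory} (\cite{Le}, see also \cite{OP}). On $[0,T[$, the field $v$ is the strong solution.\footnote{The maximal existence time $T_*$ of the strong solution equals $T$. Indeed, $v$ agrees with that solution before $T_*$, and $\|v(\cdot,t)\|_\infty\to\infty$ as $t\to T_*-0$. Since $|v|^3+|q|^{3/2}$ is integrable on $\R^3\times]0,T_*[$, a rescaled form of (B) bounds $v$ for large $|x|$ and $t$ near $T_*$. By compactness, some point $(x,T_*)$ is singular.} It is smooth in $t$ with values in every Sobolev space $W^j_2(\R^3)$, and $q=\mathcal R_i\mathcal R_j(v_iv_j)$, where $\mathcal R_i$ are the Riesz transforms. Moreover, $v(\cdot,t)\rightharpoonup v(\cdot,T)$ in $L_2$ as $t\to T-0$, and, with a universal $c_\infty>0$,
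\begin{equation}\label{leray}
\|v(\cdot,t)\|_\infty\ge c_\infty(T-t)^{-\frac12},\qquad 0<t<T.
\end{equation}

\noindent
{\bf (B) $\varepsilon$-regularity} (\cite{CKN}; in this form, \cite[Lemma 2.2]{ESS}). There are universal constants $\varepsilon>0$ and $c_0,c_1,\dots$ such that every solution $u$, $p$ of the Navier-Stokes equations that is smooth in the closure of $Q(z_0,1)$ satisfies
$$\int_{Q(z_0,1)}\big(|u|^3+|p|^{\frac32}\big)\,dz<\varepsilon\quad\Longrightarrow\quad
|\nabla^ju(z_0)|\le c_j,\quad j=0,1,\dots$$

\medskip
We also need the following special case of the backward uniqueness theorem of \cite{ESS}. It is proved in Section \ref{bu}.

\begin{pro}\label{back}
Let $\Lambda\ge1$ and $\tau=1/(12\Lambda^2)$. Suppose that $\omega$, $\nabla\omega$, $\nabla^2\omega$ and $\partial_t\omega$ are bounded in $\{x_1>-1\}\times]0,\tau[$, that
\begin{equation}\label{ineq}
|\partial_t\omega+\Delta\omega|\le\Lambda(|\omega|+|\nabla\omega|)
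\end{equation}
almost everywhere in this set, and that $\omega(\cdot,0)=0$. Then $\omega(x,t)=0$ for $x_1>0$ and $0\le t\le\tau/8$.
\end{pro}

Let us compare our argument with earlier ones. The proofs in \cite{S1,S2} rescale $v$ around a singular point and pass to the limit in the class of local energy solutions. They show that the limit is not zero by $\varepsilon$-regularity and a decomposition of the pressure. A contradiction then comes from the backward uniqueness theory of \cite{ESS}, which rests on two Carleman inequalities. In \cite{BS,SS,Al}, local energy solutions are replaced by more convenient classes of weak solutions, and the rest of the scheme is kept. The quantitative proof of Barker and Prange \cite{BP} works with smooth solutions, using local-in-space smoothing and the two Carleman estimates of Tao \cite{Ta}.

We make two changes. First, we take limits only where the scaled solutions are uniformly smooth: the velocity at one instant, and the vorticity in a distant half-space. The Arzel\`a-Ascoli theorem is enough for this. We centre the scaling at a point where the velocity is large at the chosen instant, so the limit is non-zero by (\ref{leray}) alone. Second, we obtain backward uniqueness from one application of a Gaussian inequality, by sending the centre of the Gaussian to infinity together with the large parameter. Neither a preliminary decay estimate nor a second inequality is needed.

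Several ingredients are borrowed. The scaling, and the vanishing at the final time, come from \cite{ESS,S1}. The splitting of the data is Calder\'on's \cite{Ca}, and was applied to this problem by Albritton \cite{Al}. Good times and good regions of space are selected in a similar spirit in \cite{Ta,BP}. Analyticity replaces unique continuation as in Dong and Du \cite{DD}. Lemma \ref{carl} is a variant of the first Carleman inequality of \cite{ESS}. Wu and Zhang \cite{WZ} already proved backward uniqueness, even for variable coefficients, from one inequality with a more elaborate weight, followed by unique continuation. We have not seen the choice of parameters (\ref{choice}) used for this purpose.

\section{Estimates of Scaled Solutions}

Suppose that Theorem \ref{main} fails, so that $\|v(\cdot,t_k)\|_3\le M$ for a sequence $t_k\to T-0$. By weak convergence, $v(\cdot,T)\in L_3$. Put $\lambda_k=\sqrt{(T-t_k)/2}$ and, for $-2\le s\le0$,
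$$u^{(k)}(y,s)=\lambda_kv(x_k+\lambda_ky,T+\lambda_k^2s),\qquad
p^{(k)}(y,s)=\lambda_k^2q(x_k+\lambda_ky,T+\lambda_k^2s).$$
The centres $x_k$ are chosen at the end of this section. Whatever they are, $\|u^{(k)}(\cdot,-2)\|_3\le M$, and absolute continuity of the integral gives
\begin{equation}\label{final}
\int_{B(0,r)}|u^{(k)}(y,0)|^3dy=\int_{B(x_k,\lambda_kr)}|v(x,T)|^3dx\to0\qquad\text{for each }r>0.
\end{equation}
In the next two lemmas we omit the index $k$. The Leray projector is denoted by $\mathbb P$.

\begin{lemma}\label{energy}
There is a constant $A$, depending only on $M$, such that
\begin{equation}\label{A}
\int_{-2}^0\Big(\|u\|_6^2+\|u\|_3^3+\|p\|_{3/2}^{3/2}\Big)\,ds\le A.
\end{equation}
\end{lemma}

\begin{proof}
Let $b=u(\cdot,-2)$, and write $u=h+w$ with $h=e^{(s+2)\Delta}\mathbb P(b\,1_{\{|b|\le1\}})$. The field $b\,1_{\{|b|\le1\}}$ is bounded in $L_3\cap L_6$ in terms of $M$, and $w(\cdot,-2)=\mathbb P(b\,1_{\{|b|>1\}})$. Hence
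$$\|h\|_3+\|h\|_4+\|h\|_6+(s+2)^{\frac14}\|h\|_\infty\le C(M),\qquad \|w(\cdot,-2)\|_2^2\le M^3.$$
Testing $\partial_sw-\Delta w+\nabla p=-u\cdot\nabla u$ with $w$, we get
$$\frac12\frac d{ds}\|w\|_2^2+\|\nabla w\|_2^2=\int_{\R^3}(u\cdot\nabla w)\cdot h\,dy
\le\|\nabla w\|_2\big(\|h\|_\infty\|w\|_2+\|h\|_4^2\big),$$
and therefore
$$\frac d{ds}\|w\|_2^2+\|\nabla w\|_2^2\le C(M)\big((s+2)^{-\frac12}\|w\|_2^2+1\big).$$
Gronwall's lemma bounds $\sup_s\|w\|_2$ and $\int_{-2}^0\|\nabla w\|_2^2\,ds$ in terms of $M$. Now (\ref{A}) follows from $\|w\|_6\le c\|\nabla w\|_2$, $\|w\|_3^2\le\|w\|_2\|w\|_6$ and $\|p\|_{3/2}\le c\|u\|_3^2$.
\end{proof}

The second lemma is the well-known spatial analyticity of strong solutions, see \cite{GK}. We recall a proof by the parameter trick of Masuda and Angenent \cite{Ma,An}.

\begin{lemma}\label{anal}
For each $K>0$ there is $\delta_0(K)>0$ with the following property. If $\|u(\cdot,\sigma)\|_6\le K$, $0<\delta\le\delta_0(K)$ and $\sigma+\delta<0$, then
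$$\|\partial^\alpha u(\cdot,\sigma+\delta)\|_6\le2K\,\alpha!\,\delta^{-|\alpha|}\qquad\text{for all multi-indices }\alpha.$$
\end{lemma}

\begin{proof}
For $\beta\in\mathbb C^3$ with $\max|\beta_j|\le1$, consider the equation
$$V(t)=e^{t\Delta}u(\cdot,\sigma)+\int_0^te^{(t-t')\Delta}\big(\beta\cdot\nabla V-\mathbb P\dv(V\otimes V)\big)(t')\,dt'.$$
We have $\|e^{t\Delta}\nabla f\|_6\le ct^{-\frac12}\|f\|_6$ and $\|e^{t\Delta}\mathbb P\dv F\|_6\le ct^{-\frac34}\|F\|_3$. So solutions in $C([0,\delta];L_6)$ are unique, and the right-hand side is a contraction of the ball of radius $2K$ in this space when $\delta^{\frac12}+K\delta^{\frac14}$ is small. The Picard iterates are polynomials in $\beta$ and converge uniformly in $\beta$. Thus $\beta\mapsto V(\delta)\in L_6$ is holomorphic in the unit polydisc and bounded by $2K$. For real $\beta$, uniqueness gives $V(t)=u(\cdot+t\beta,\sigma+t)$. The claim is Cauchy's estimate at $\beta=0$.
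\end{proof}

We now fix the parameters. With the constants of (B), let
$$\Lambda=\max\{1,c_0,c_1\},\qquad\tau=\frac1{12\Lambda^2},\qquad K=\sqrt{\frac{16A}\tau},\qquad
\delta=\min\Big\{\delta_0(K),\frac\tau{32}\Big\}.$$
By (\ref{A}), there is $\sigma_k\in]-\tau/8,-\tau/16[$ with $\|u^{(k)}(\cdot,\sigma_k)\|_6\le K$. At the time $s_k=\sigma_k+\delta\in]-\tau/8,-\tau/32[$, Lemma \ref{anal} gives
\begin{equation}\label{slice}
\|\partial^\alpha u^{(k)}(\cdot,s_k)\|_6\le2K\,\alpha!\,\delta^{-|\alpha|}\qquad\text{for all }\alpha.
\end{equation}
None of these choices depends on $x_k$. By (\ref{leray}), $\|u^{(k)}(\cdot,s_k)\|_\infty\ge c_\infty|s_k|^{-\frac12}>c_\infty$. So we can choose $x_k$ such that
\begin{equation}\label{centre}
|u^{(k)}(0,s_k)|\ge c_\infty.
\end{equation}

\section{Limiting Procedure}

We pass to subsequences without changing notation.

\medskip\noindent
{\it The velocity at time $s_k$.} By (\ref{slice}) and the embedding $W^1_6\subset L_\infty$, we may assume that $s_k\to s_*\in[-\tau/8,-\tau/32]$ and that $u^{(k)}(\cdot,s_k)$ converges to a field $U$, locally uniformly with all derivatives. The bounds (\ref{slice}) hold for $U$ as well. Together with (\ref{centre}), this shows that
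\begin{equation}\label{U}
U\text{ is real analytic},\qquad U\in L_6,\qquad\dv U=0,\qquad U(0)\ne0.
\end{equation}

\noindent
{\it The vorticity in a half-space.} By (\ref{A}), the measures
$$\mu_k(D)=\int_{-2}^0\int_D\big(|u^{(k)}|^3+|p^{(k)}|^{\frac32}\big)\,dy\,ds,\qquad D\subset\R^3,$$
have mass at most $A$. We may assume that they converge weakly-star to a finite measure $\mu$. Choose $R$ with $\mu(\{y_1\ge R-2\})<\varepsilon$, and let $H=\{y_1>R-1\}$. If $D\subset H$ is bounded and $D'$ is its closed $1$-neighbourhood, then $\limsup\mu_k(D')\le\mu(D')<\varepsilon$. Hence, by (B), for all large $k$,
$$|\nabla^ju^{(k)}|\le c_j\qquad\text{in }D\times]-1,0[,\qquad j=0,1,\dots$$
The vorticity $\omega^{(k)}=\curl u^{(k)}$ satisfies
$$\partial_s\omega^{(k)}-\Delta\omega^{(k)}=\omega^{(k)}\cdot\nabla u^{(k)}-u^{(k)}\cdot\nabla\omega^{(k)}.$$
So, in the same set, $\nabla^j\omega^{(k)}$ and $\partial_s\nabla^j\omega^{(k)}$ are bounded by constants depending only on $j$, and
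\begin{equation}\label{vort}
|\partial_s\omega^{(k)}-\Delta\omega^{(k)}|\le\Lambda\big(|\omega^{(k)}|+|\nabla\omega^{(k)}|\big).
\end{equation}
By the Arzel\`a-Ascoli theorem and a diagonal argument, $\omega^{(k)}\to\omega$ locally uniformly in $H\times]-1,0[$, together with all spatial derivatives. The time derivatives converge weakly-star on compact sets. Consequently $\omega$, $\nabla\omega$, $\nabla^2\omega$ and $\partial_s\omega$ are bounded in $H\times]-1,0[$, and $\omega$ satisfies (\ref{vort}) almost everywhere.

Finally, let $\varphi\in C_0^\infty(H;\R^3)$ and $-1<s<0$. For large $k$, the bound on $\partial_s\omega^{(k)}$ and the weak continuity of $u^{(k)}$ at time $0$ give
$$\Big|\int\omega^{(k)}(y,s)\cdot\varphi\,dy-\int u^{(k)}(y,0)\cdot\curl\varphi\,dy\Big|\le c|s|\,\|\varphi\|_1.$$
The second integral tends to zero by (\ref{final}). Thus $|\omega(y,s)|\le c|s|$, so that $\omega(\cdot,0)=0$ in $H$.

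\medskip
\textsc{Proof of Theorem \ref{main}.} Proposition \ref{back} applies to the function $(x,t)\mapsto\omega(x+Re_1,-t)$. It shows that, for $y_1>R$,
$$\curl U(y)=\lim_{k\to\infty}\omega^{(k)}(y,s_k)=\omega(y,s_*)=0.$$
By analyticity, $\curl U=0$ in $\R^3$. Since $\dv U=0$, the field $U$ is harmonic. It belongs to $L_6$, so it vanishes identically. This contradicts (\ref{U}). \qed

\section{Backward Uniqueness}\label{bu}

It remains to prove Proposition \ref{back}. This section is independent of the previous two. Write $P=\partial_t+\Delta$ and, for $x_0\in\R^3$ and $\gamma\ge2$,
$$W(x,t)=t^{-\frac52}\exp\Big(\frac{2\gamma}{\sqrt t}-\frac{|x-x_0|^2}{4t}\Big).$$

\begin{lemma}\label{carl}
Let $f$, $\nabla f$, $\nabla^2f$ and $\partial_tf$ be bounded in $\R^3\times]0,1[$, and let $f$ vanish for $t$ near $0$ and near $1$. Then
\begin{equation}\label{carleman}
\int W\big(|f|^2+t|\nabla f|^2\big)\,dx\,dt\le3\int Wt^2|Pf|^2\,dx\,dt.
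\end{equation}
\end{lemma}

\begin{proof}
After cutting off and mollifying, we may assume $f\in C_0^\infty(\R^3\times]0,1[)$. Introduce the variables $r=\log t<0$ and $\xi=(x-x_0)/\sqrt t$. Put $\theta=\gamma e^{-r/2}\ge2$ and $g=e^\theta f$. Then $W\,dx\,dt=e^{2\theta}e^{-|\xi|^2/4}\,d\xi\,dr$ and
$$G:=e^\theta tPf=\partial_rg+Sg,\qquad Sg=\Delta_\xi g-\tfrac12\,\xi\cdot\nabla_\xi g+\tfrac12\,\theta g.$$
In the scalar product of $L_2(e^{-|\xi|^2/4}d\xi\,dr)$, we have
$$\langle Sg,\psi\rangle=-\langle\nabla_\xi g,\nabla_\xi\psi\rangle+\tfrac12\langle\theta g,\psi\rangle.$$
Take $\psi=\partial_rg$ and integrate by parts in $r$, using $\theta'=-\theta/2$. This gives
$$\|G\|^2\ge4\langle Sg,\partial_rg\rangle=\tfrac12\langle\theta g,g\rangle\ge\|g\|^2.$$
Next take $\psi=g$. Since $\langle\partial_rg,g\rangle=0$, we get
$$\|\nabla_\xi g\|^2=\tfrac12\langle\theta g,g\rangle-\langle G,g\rangle\le2\|G\|^2.$$
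Hence $\|g\|^2+\|\nabla_\xi g\|^2\le3\|G\|^2$, which is (\ref{carleman}).
\end{proof}

\textsc{Proof of Proposition \ref{back}.} Extend $\omega$ by zero to $t<0$. The shifted function $\omega(x,t-\eta)$ satisfies the same hypotheses for small $\eta>0$, and we can let $\eta\to0$ at the end. So we may assume that $\omega=0$ for $t\le\eta$.

Let $f=\chi\omega$, where the smooth cut-off $\chi(x_1,t)$ equals $1$ if $x_1\ge0$ and $t\le\tau/2$, and equals $0$ if $x_1\le-1/2$ or $t\ge3\tau/4$. Put
$$E=\{(x,t):\ \eta\le t\le\tau,\ \text{and }x_1\le0\text{ or }t\ge\tau/2\}.$$
On $E$ the function $Pf$ is bounded, and outside $E$ the function $f$ satisfies (\ref{ineq}). Therefore
$$t^2|Pf|^2\le2\Lambda^2\tau\big(|f|^2+t|\nabla f|^2\big)+C\,1_E.$$
Since $6\Lambda^2\tau=\frac12$, the first term can be absorbed in (\ref{carleman}), and we obtain
\begin{equation}\label{absorbed}
\int W|f|^2\,dx\,dt\le6C\int_EW\,dx\,dt,
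\end{equation}
with $C$ independent of $x_0$ and $\gamma$.

Fix $t_*\in]0,\tau/8]$ and, for large $L$, choose
\begin{equation}\label{choice}
x_0=Le_1,\qquad\gamma=\frac{L^2}{4\sqrt{t_*}}.
\end{equation}
Completing the square, we find $W=e^{L^2/(4t_*)}\,t^{-\frac52}e^\Phi$, where
$$\Phi=-\frac{L^2}4\Big(\frac1{\sqrt t}-\frac1{\sqrt{t_*}}\Big)^2+\frac{Lx_1}{2t}-\frac{|x|^2}{4t}.$$
If $x_1\le0$, then $\Phi\le-|x|^2/(4t)$. If $t\ge\tau/2$, then $t\ge4t_*$, so $2\gamma/\sqrt t\le L^2/(4t_*)$ and $\Phi\le-|x-x_0|^2/(4t)$. Thus
$$\int_Et^{-\frac52}e^\Phi\,dx\,dt\le2(4\pi)^{\frac32}\log\frac\tau\eta,$$
and (\ref{absorbed}) shows that $\int e^\Phi|f|^2\,dx\,dt$ stays bounded as $L\to\infty$.

Suppose that $\omega(\cdot,t_*)$ is non-zero at some point of $\{x_1>0\}$. By continuity, there are $d,\kappa>0$ and a ball $B\subset\{x_1>d\}$ such that $|f|\ge\kappa$ in $B\times]t_*,t_*+1/L[$ for all large $L$. In this set the first and third terms of $\Phi$ are bounded independently of $L$, while the second is at least $Ld/(2\tau)$. Hence, with $c>0$ independent of $L$,
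$$\int e^\Phi|f|^2\,dx\,dt\ge\frac cL\,e^{Ld/(2\tau)}\to\infty.$$
This contradiction proves the proposition. \qed

\begin{thebibliography}{99}

\bibitem{Al} Albritton, D., Blow-up criteria for the Navier-Stokes equations in non-endpoint critical Besov spaces, Anal. PDE 11 (2018), 1415--1456.

\bibitem{An} Angenent, S., Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{BP} Barker, T., Prange, C., Quantitative regularity for the Navier-Stokes equations via spatial concentration, Comm. Math. Phys. 385 (2021), 717--792.

\bibitem{BS} Barker, T., Seregin, G., A necessary condition of potential blowup for the Navier-Stokes system in half-space, Math. Ann. 369 (2017), 1327--1352.

\bibitem{CKN} Caffarelli, L., Kohn, R., Nirenberg, L., Partial regularity of suitable weak solutions of the Navier-Stokes equations, Comm. Pure Appl. Math. 35 (1982), 771--831.

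\bibitem{Ca} Calder\'on, C. P., Existence of weak solutions for the Navier-Stokes equations with initial data in $L^p$, Trans. Amer. Math. Soc. 318 (1990), 179--200.

\bibitem{DD} Dong, H., Du, D., The Navier-Stokes equations in the critical Lebesgue space, Comm. Math. Phys. 292 (2009), 811--827.

\bibitem{ESS} Escauriaza, L., Seregin, G., \v Sver\'ak, V., $L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness, Russian Math. Surveys 58 (2003), 211--250.

\bibitem{GK} Gruji\'c, Z., Kukavica, I., Space analyticity for the Navier-Stokes and related equations with initial data in $L^p$, J. Funct. Anal. 152 (1998), 447--466.

\bibitem{Le} Leray, J., Sur le mouvement d'un liquide visqueux emplissant l'espace, Acta Math. 63 (1934), 193--248.

\bibitem{Ma} Masuda, K., On the regularity of solutions of the nonstationary Navier-Stokes equations, Lecture Notes in Math. 771, Springer, 1980, 360--370.

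\bibitem{OP} O\.za\'nski, W., Pooley, B., Leray's fundamental work on the Navier-Stokes equations: a modern review, arXiv:1708.09787.

\bibitem{S1} Seregin, G., Necessary conditions of potential blow up for Navier-Stokes equations, Zap. Nauchn. Sem. POMI 385 (2010), 187--199.

\bibitem{S2} Seregin, G., A certain necessary condition of potential blow up for Navier-Stokes equations, Comm. Math. Phys. 312 (2012), 833--845.

\bibitem{SS} Seregin, G., \v Sver\'ak, V., On global weak solutions to the Cauchy problem for the Navier-Stokes equations with large $L_3$-initial data, Nonlinear Anal. 154 (2017), 269--296.

\bibitem{Ta} Tao, T., Quantitative bounds for critically bounded solutions to the Navier-Stokes equations, arXiv:1908.04958.

\bibitem{WZ} Wu, J., Zhang, L., Backward uniqueness for parabolic operators with variable coefficients in a half space, arXiv:1306.3322.

\end{thebibliography}

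\end{document}
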